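# BFV reduction without regularity: uniqueness, comparison, and exponential growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stasheff attached a dg Poisson algebra to any first-class ideal. He computed its cohomology in degree zero, and in all degrees when the ideal is regular. We show that this algebra is independent of all choices, for every ideal in every Poisson algebra. We find the optimal range of degrees in which it always computes the longitudinal cohomology, and we prove a converse to Stasheff's theorem. We then show that for large classes of singular constraints the BFV cohomology grows exponentially with the degree. For zero angular momentum in $\mathbb R^n$, $n\ge3$, the growth rate is exactly $n-1$, for both polynomial and smooth functions.

## 1. Introduction

Let $k$ be a field of characteristic zero and $P$ a Poisson $k$-algebra. Let $I\subset P$ be a *first-class* ideal, meaning $\{I,I\}\subset I$, and put $A=P/I$. The pair $(A,I/I^2)$ is a Lie–Rinehart algebra. Its Rinehart complex
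$$R^p=\operatorname{Hom}_A(\Lambda^p(I/I^2),A)$$
is the algebraic version of the complex of longitudinal forms on the constraint locus. We call $I$ *regular* if it is Zariski-locally generated by a finite sequence with acyclic Koszul complex.

### Known results

Stasheff [St, Theorems 4.1 and 4.2] constructed the Batalin–Fradkin–Vilkovisky (BFV) dg Poisson algebra $X$ from a Tate resolution of $A$. He proved that $H^0(X)=A^I$, and that $H(X)\cong H(R)$ for regular ideals. For other ideals he left the comparison open, apart from redundant presentations of regular constraints, which are also treated in [FHST]. The strongest later results that I know are these.

* **Comparison.** Kjeseth [Kj] compared $X$ with a homotopy Rinehart algebra and obtained equal cohomology in the irreducible case. For the Lagrangian (BV) complex of a critical locus, Felder and Kazhdan [FK] proved a comparison with Lie–Rinehart cohomology in degrees $0$ and $1$.
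* **Uniqueness.** This is known for smooth constraint manifolds [FHST, Sch]. For arbitrary ideals, Müller-Lennert [ML] proved it when $P$ is the polynomial algebra of a symplectic vector space.
* **Size.** Angular momentum in $\mathbb R^3$ needs infinitely many ghosts [HS]. The number of Tate variables is known to grow exponentially for many rings [Av, BDGMS]. This alone says nothing about $H(X)$, as Example 8 below shows.

### New results

Write $\mathbb L$ for the cotangent complex of $P\to A$, and $S^p$ for derived symmetric powers.

**Theorem 1.** *Let $P$ and $I$ be arbitrary.*

*(a) Every Tate resolution carries a BFV charge. The BFV algebras of any two resolutions and charges are joined by a zigzag of quasi-isomorphisms of dg Poisson algebras. Denote their cohomology by $H_{\rm BFV}=H_{\rm BFV}(P,I)$.*

*(b) There is a first-quadrant spectral sequence*
$$E_1^{p,q}=\operatorname{Ext}_A^{p+q}(S^p\mathbb L,A)\Longrightarrow H^{p+q}_{\rm BFV}$$
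*whose bottom row is $R$. The edge map $\kappa:H(R)\to H_{\rm BFV}$ is an algebra map. It is bijective in degrees $0$ and $1$, and there is an exact sequence*
$$0\to H^2(R)\to H^2_{\rm BFV}\to E_2^{1,1}\to H^3(R)\to H^3_{\rm BFV}.\tag{1}$$
*If $I$ is regular, then $\kappa$ is bijective.*

The existence statement, the degree-zero statement and the regular case are Stasheff's. The range of degrees is optimal: $\kappa$ can fail to be onto in degree $2$ for a normal Lagrangian cone (Example 7).

For Noetherian $P$ we also define $\kappa_M$ with coefficients in any module $M$ over the Lie–Rinehart algebra $(A,I/I^2)$.

**Theorem 2.** *Let $P$ be Noetherian.*

*(a) The following are equivalent: (i) $I$ is regular; (ii) $\kappa_M$ is bijective for all $M$; (iii) $\kappa_M$ is onto in degree $2$ for all $M$.*

*(b) Suppose $I$ is regular on an open set $U\subset\operatorname{Spec}A$, and let $\tau$ be the depth of $A$ along the complement. Let $\mathcal R$ be the complex of sheaves associated with $R$. There is a restriction map $H^j_{\rm BFV}\to\mathbb H^j(U,\mathcal R)$, which is bijective for $j\le\tau-2$ and injective for $j=\tau-1$.*

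If $I$ has $r$ generators, then $R^j=0$ for $j>r$. The BFV cohomology behaves very differently. Put
$$\gamma(P,I)=\limsup_{j\to\infty}\big(\dim_kH^j_{\rm BFV}(P,I)\big)^{1/j}\in[0,\infty].$$

**Theorem 3.** *Let $P=\bigoplus_{w\ge0}P_w$ be finitely generated, with $P_0=k$ and a bracket of weight $-e$, where $e\ge1$. Let $I$ be homogeneous and generated in weights $>e$. Suppose the quotient of Hilbert series $B(t)=h_A(t)/h_P(t)$ has a zero or pole in $|t|<1$, and let $\rho$ be the least modulus of one. Then*
$$\gamma(P_f,I_f)\ge1/\rho>1$$
*for some homogeneous $f\in P$. If $I$ is regular away from the vertex, one can take $f=1$.*

Suppose $P$ is a polynomial ring. By Kronecker's theorem, the condition on $B$ fails only when $B$ is a product of cyclotomic polynomials. In that case $h_A(1/t)=\pm t^ah_A(t)$ for some $a$. By Stanley's theorem [BH, §4.4], the condition therefore holds whenever $A$ is a Cohen–Macaulay domain that is not Gorenstein.

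Moment maps on symplectic vector spaces have weight exactly $e=2$ and need a further argument.

**Theorem 4.** *Let $n\ge3$, let $P$ be either $\mathbb R[q_1,\dots,q_n,p_1,\dots,p_n]$ or $C^\infty(T^*\mathbb R^n)$, and let $I=(q_ip_j-q_jp_i)$. Then $H^j_{\rm BFV}(P,I)$ is finite-dimensional for large $j$, and*
$$\gamma(P,I)=n-1.$$

Thus the comparison left open in [St] fails in its original smooth setting, in infinitely many degrees, for every choice of resolution and charge.

## 2. Construction and uniqueness

A *Tate resolution* is a free graded-commutative algebra $K=P[\psi_a]$, on any set of variables of degrees $-|a|\le-1$, with a $P$-linear differential $\delta$ such that $K\to A$ is a quasi-isomorphism. The elements $\phi_a=\delta\psi_a$ with $|a|=1$ generate $I$.

Introduce ghosts $c^a$ of degree $|a|$. Let $X^j$ consist of all formal sums $\sum_\alpha f_\alpha c^\alpha$ of total degree $j$, where $c^\alpha$ runs over the ghost monomials and $f_\alpha\in K$. The bracket on $X$ is
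$$\{\,,\}=\{\,,\}_0+\{\,,\}_P.$$
The first term is the $P$-bilinear canonical bracket with $\{c^a,\psi_b\}_0=\delta^a_b$. The second extends the bracket of $P$, with all $\psi_a$ and $c^a$ central.

A monomial has finitely many divisors, and each $f_\alpha$ involves finitely many variables. Hence each coefficient of a product or bracket is a finite sum, and these operations are continuous for coefficientwise convergence. The Poisson identities therefore extend from polynomials to $X$.

The *length* of a monomial is its number of ghost factors. Degreewise, $X=\prod_{p\ge0}X_{(p)}$, where $X_{(p)}$ is the part of length $p$. The brackets $\{\,,\}_0$ and $\{\,,\}_P$ send $X_{(p)}\times X_{(q)}$ to $X_{(p+q-1)}$ and $X_{(p+q)}$ respectively.

Put $Q_1=\sum_a(\delta\psi_a)c^a$. A *charge* is an element $Q=Q_1+Q_2+\cdots$ of degree $1$, with $Q_p\in X_{(p)}$ and $\{Q,Q\}=0$. The *BFV algebra* is $X$ with the differential $d=\{Q,-\}$. Write $d=d_0+d_1+\cdots$, where $d_i$ raises length by $i$. Then $d_0=\{Q_1,-\}_0$. The length filtrations below are complete, so a filtered chain map is a quasi-isomorphism if it is one for $d_0$.

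Let $\Omega_K$ be the dg module of Kähler differentials of $K$ over $P$. The assignment
$$F\longmapsto\big((f_1,\dots,f_p)\mapsto\{\cdots\{F,f_1\}_0,\dots,f_p\}_0\big)$$
identifies $X_{(p)}$ with the $P$-linear graded-symmetric $p$-derivations of $K$. It sends $Q_1$ to $\delta$, and $\{Q_1,Q_1\}_0$ to $2\delta^2=0$. By the Jacobi identity it is an isomorphism of complexes
$$(X_{(p)},d_0)\cong\operatorname{Hom}_K(S^p\Omega_K,K).$$

In characteristic zero, $A\otimes_K\Omega_K$ represents $\mathbb L$ [Qu]. A map of Tate resolutions induces a homotopy equivalence between these complexes of free modules, and hence between their symmetric powers.

Let $C=\prod_\alpha A\,c^\alpha$, taken degreewise, be the quotient of $X$ obtained by applying $K\to A$ to coefficients. Since $S^p\Omega_K$ is a semifree $K$-module, the map
$$(X_{(p)},d_0)\longrightarrow(C_{(p)},d_0)=\operatorname{Hom}_A(S^p\mathbb L,A)\tag{2}$$
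is a quasi-isomorphism. Its target vanishes in degrees $<p$.

The next two lemmas are the usual obstruction arguments [St, FHST, ML]. We need the first in a relative form.

**Lemma 5.** *Let $N=\prod_pN_{(p)}\subset X$ contain $Q_1$ and be closed under both brackets. Suppose each $N_{(p)}\to X_{(p)}$ is a quasi-isomorphism for $d_0$. Then $N$ contains a charge.*

*Proof.* Suppose $S=Q_1+\dots+Q_{p-1}\in N$ has been constructed with $\{S,S\}$ of length $\ge p$. This holds for $p=2$. Let $z\in N^2_{(p)}$ be the length-$p$ part of $\{S,S\}$. The identity $\{S,\{S,S\}\}=0$ gives $d_0z=0$.

The image of $z$ in $C^2_{(p)}$ is zero. For $p\ge3$ that space is zero. For $p=2$ the image is $\sum\{\phi_a,\phi_b\}c^ac^b$, which vanishes because $I$ is first class.

By (2), $z=-2d_0Q_p$ for some $Q_p\in N^1_{(p)}$. Then $\{S+Q_p,S+Q_p\}$ has length $\ge p+1$, and we continue. ∎

**Lemma 6.** *Any two charges in $X$ are related by a Poisson automorphism.*

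*Proof.* Suppose $Q$ and $Q'$ agree in lengths $<p$, where $p\ge2$. From $\{Q'+Q,Q'-Q\}=0$ we get $d_0(Q'_p-Q_p)=0$. By (2), $Q'_p-Q_p=d_0v$ with $v\in X^0_{(p)}$.

The derivation $\{v,-\}$ raises length by at least $p-1$. So $\exp(-\{v,-\})$ is a Poisson automorphism, and it takes $Q$ to a charge that agrees with $Q'$ in lengths $\le p$. The composite of these automorphisms over all $p$ converges. ∎

**Proof of Theorem 1(a).** Existence is Lemma 5 with $N=X$. For uniqueness we use projectable multiderivations, adapting a standard device for Lie algebras of derivations (cf. [Hi]).

Given resolutions $K$ and $K'$, adjoin variables to $K\otimes_PK'$ to kill its negative cohomology. This gives a resolution $K''$ whose variables include those of $K$ and of $K'$. It suffices to compare $K$ with $K''$.

Let $J\subset X''$ be the closed ideal generated by the ghosts that do not belong to $X$, and put $N=X\oplus J\subset X''$. These ghosts Poisson-commute with each other and with $X$. So $N$ is a subalgebra closed under both brackets, and $J$ is a Poisson ideal of $N$. Moreover $Q_1''\in Q_1+J$.

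The complex $J_{(p)}$ is the kernel of the surjective restriction map
$$\operatorname{Hom}_{K''}(S^p\Omega_{K''},K'')\to\operatorname{Hom}_K(S^p\Omega_K,K'').$$
This map is a quasi-isomorphism: on replacing the coefficients $K''$ by $A$, it becomes the dual of the homotopy equivalence between the two models of $S^p\mathbb L$. Hence $J_{(p)}$ is acyclic. The quotient
$$X''_{(p)}/N_{(p)}=\operatorname{Hom}_K(S^p\Omega_K,K''/K)$$
is also acyclic, because $K''/K$ is.

By Lemma 5, $N$ contains a charge $Q''$. Its image $Q$ in $N/J=X$ is a charge. The maps
$$(X,\{Q,-\})\longleftarrow(N,\{Q'',-\})\longrightarrow(X'',\{Q'',-\})$$
are maps of dg Poisson algebras. They are quasi-isomorphisms for $d_0$, hence for $d$. Lemma 6 removes the dependence on the charges. ∎

## 3. Comparison with the Rinehart complex

**Proof of Theorem 1(b).** The kernel of $X\to C$ is the closed ideal generated by $I$ and the $\psi_a$. We check that $d$ preserves it. The element $d\psi_a$ has degree $\le0$, so its image in $C$ equals that of $\delta\psi_a$, which is zero. For $f\in P$, the image of $df$ is
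$$\sum_{|a|=1}\{\phi_a,f\}\,c^a,\tag{3}$$
which vanishes if $f\in I$. Thus $C$ is a dg algebra, and $X\to C$ is a quasi-isomorphism by (2).

The length filtration of $C$ is finite in each degree and gives the stated spectral sequence.

Since $\mathbb L$ lies in degrees $\le-1$ and $H^{-1}(\mathbb L)=I/I^2$, we have $H^{-p}(S^p\mathbb L)=\Lambda^p(I/I^2)$. Therefore
$$E_1^{p,0}=\ker\big(d_0:C^p_{(p)}\to C^{p+1}_{(p)}\big)=R^p.$$
On $C^p_{(p)}$ we have $d=d_0+d_1$ for degree reasons. As $d_0d_1=-d_1d_0$, the spaces $R^p$ form a dg subalgebra of $C$.

To identify its differential, write the part of $Q_2$ that involves only degree-one ghosts as $-\frac12\sum f^l_{ab}\psi_lc^ac^b$, with $f^l_{ab}\in P$ antisymmetric in $a,b$. The coefficient of $c^ac^b$ in $\{Q,Q\}=0$ gives $\{\phi_a,\phi_b\}=\sum_lf^l_{ab}\phi_l$. For $|l|=1$ we obtain, in $C$,
$$d_1c^l=-\tfrac12\sum f^l_{ab}c^ac^b.$$
This and (3) are the formulas for the Rinehart differential. So $\kappa$ is induced by the inclusion of dg algebras $R\subset C$.

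We have $E_1^{0,q}=0$ for $q>0$. This gives bijectivity in degrees $0$ and $1$. It also gives (1), in which the map $E_2^{1,1}\to H^3(R)$ is the differential of the second page.

If $I$ is regular, then $I/I^2$ is projective and $\mathbb L\simeq(I/I^2)[1]$ [Qu]. So only the bottom row is nonzero. ∎

When $K$ is a Koszul complex, $R=C$ and $X\to C$ is Stasheff's map $\pi$. In general, a function of the degree-one ghosts need not descend to $I/I^2$. This is why the comparison map starts from $R$.

## 4. The Noetherian case

Let $P$ be Noetherian, and choose $K$ with finitely many variables in each degree. Each $C^j$ is then a finite free $A$-module.

For a Lie–Rinehart module $M$, put $C(M)=C\otimes_AM$ and
$$d(\omega\otimes m)=d\omega\otimes m+(-1)^{\deg\omega}\sum_{|a|=1}\omega c^a\otimes\phi_a\cdot m.$$
As in §3, $d$ restricts to the Rinehart differential on $R(M)=\operatorname{Hom}_A(\Lambda^\bullet(I/I^2),M)$. The operator $d^2$ is $C$-linear and vanishes on $M=R^0(M)$, so $d^2=0$.

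The inclusion $R(M)\subset C(M)$ defines $\kappa_M$. The spectral sequence and the sequence (1) hold with coefficients in $M$, by the same proof.

**Proof of Theorem 2(a).** The implication (i)⇒(ii) follows as in §3, and (ii)⇒(iii) is trivial.

Suppose $I$ is not regular at a prime $\mathfrak q$ of $A$. The André–Quillen criterion [An, Qu] says that regularity at $\mathfrak q$ is equivalent to $H^{-2}(\mathbb L\otimes k(\mathfrak q))=0$. Hence $H^2(C_{(1)}\otimes k(\mathfrak q))\ne0$.

Let $\mathfrak p$ be the largest ideal inside $\mathfrak q$ that is stable under the derivations $\xi_a=\{\phi_a,-\}$. In characteristic zero such an ideal is prime [Di, 3.3.2]. Put $\mathbb F=k(\mathfrak p)$. We claim that
$$T:=H^2(C_{(1)}\otimes\mathbb F)\ne0.$$

For $|a|=1$, the graded commutator $[d,\partial/\partial c^a]$ is a degree-zero derivation of $C$. It extends $\xi_a$ and commutes with $d$. So it acts on $C^{>0}/(C^{>0})^2=C_{(1)}$, commuting with $d_0$. If $D$ is the matrix of $d_0$ in some degree, it follows that $\xi_a(D)=DD'-D''D$ for suitable matrices $D',D''$.

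The exterior powers of $D$ satisfy relations of the same form. Hence every ideal of minors of $D$ is stable under the $\xi_a$. Such an ideal lies in $\mathfrak q$ if and only if it lies in $\mathfrak p$. So $D$ has the same rank at both primes, which proves the claim.

Since $\mathfrak p$ is stable, $\mathfrak l=\mathbb F\otimes_AI/I^2$ is a Lie–Rinehart algebra over the field $\mathbb F$. Let $\mathcal U$ be its enveloping algebra. Any $\mathcal U$-module $M$ is a module over $(A,I/I^2)$. Since $\mathfrak l$ is free, $H^j(R(M))=\operatorname{Ext}^j_{\mathcal U}(\mathbb F,M)$ [Ri]. The Künneth formula gives
$$E_1^{p,0}(M)=\Lambda^p\mathfrak l^*\otimes_{\mathbb F}M,\qquad E_1^{p,1}(M)=\Lambda^{p-1}\mathfrak l^*\otimes_{\mathbb F}T\otimes_{\mathbb F}M.$$

For $M=\mathbb F$, the row $q=1$ is a dg module over the row $q=0$. This says that $d_1:T\to\mathfrak l^*\otimes T$ is an $\mathfrak l$-module structure on $T$. For general $M$, the Leibniz rule then gives
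$$E_2^{1,1}(M)=(T\otimes_{\mathbb F}M)^{\mathfrak l}=\operatorname{Hom}_{\mathcal U}(T^*,M).$$

Take for $M$ an injective $\mathcal U$-module containing $T^*$. Then $E_2^{1,1}(M)\neq0$ and $H^3(R(M))=0$. By (1), $\kappa_M$ is not onto in degree $2$. ∎

**Proof of Theorem 2(b).** The derivation $d$ extends to each localization $C_f$, which is the complex $C$ of the pair $(P_f,I_f)$. We obtain a complex of sheaves $\mathcal C$ on $V=\operatorname{Spec}A$ with finite free terms. Since $V$ is affine, $\mathbb H(V,\mathcal C)=H(C)$. By Theorem 1(b), $\mathcal R\to\mathcal C$ is a quasi-isomorphism on $U$.

Let $\Sigma=V\setminus U$. We have $H^i_\Sigma(\mathcal C^j)=0$ for $i<\tau$, and $\mathcal C^j=0$ for $j<0$. Hence $\mathbb H^i_\Sigma(\mathcal C)=0$ for $i<\tau$. The long exact sequence of the pair $(V,U)$ finishes the proof. ∎

**Example 7 (failure in degree two).** Give $(\mathbb C^2)^{\otimes3}$ the tensor cube of the area form, and let $V$ be the cone of decomposable tensors, with its reduced ideal. It is normal and Cohen–Macaulay of dimension $4$. The tangent space at $u\otimes v\otimes w$ is spanned by tensors that differ from it in one factor. Any two of these share a factor, so $V$ is Lagrangian.

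On the smooth variety $U=V\setminus0$, the complex $\mathcal R$ is therefore the algebraic de Rham complex. Apply Theorem 2(b), Grothendieck's comparison theorem, and the Gysin sequence of the $\mathbb C^*$-bundle $U\to(\mathbb P^1)^3$. They give
$$H^2_{\rm BFV}=H^2(U,\mathbb C)=\mathbb C^2.$$

On the other hand, $R^p$ is reflexive, so $R^p=\Gamma(U,\Omega^p_U)$. Contraction with the Euler field shows that $H(R)$ lies in weight zero. A two-form of weight zero contracts to the pullback of a one-form on $(\mathbb P^1)^3$, which must vanish. The two-form is then itself a pullback, so it vanishes too. Hence $H^2(R)=0$.

**Example 8 (a non-regular ideal with $\kappa$ bijective).** Let $P=k[h,x,y]$ with $\{h,x\}=x$, $\{h,y\}=y$ and $\{x,y\}=0$. Let $I=(h)+(x,y)^2$.

Take the minimal graded Tate resolution for $(x,y)^2\subset k[x,y]$. Its variables $\psi_a$ have weights $w_a\ge2$. Adjoin $h$, and a variable $\psi_0$ with $\delta\psi_0=h$. With sums over $a\ne0$, put
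$$\mu=h+\sum w_a\psi_ac^a,\qquad Q=\sum(\delta\psi_a)c^a+\mu c^0.$$
The derivation $\{\mu,-\}$ has eigenvalues $1,1,w_a,-w_a$ on $x,y,\psi_a,c^a$, and it kills $h,\psi_0,c^0$. So $Q$ is a charge.

The operator $\{\mu,-\}=[d,\partial/\partial c^0]$ is diagonalizable and null-homotopic on both $R$ and $C$. Its kernel in each is $k\oplus kc^0$. Hence $H(R)=H_{\rm BFV}=k\oplus kc^0$.

So the coefficients in Theorem 2(a) cannot be omitted. Since $B=(1-t)^3(1+2t)$ and $e=1$, the weight condition in Theorem 3 cannot be omitted either.

## 5. Exponential growth: proof of Theorem 3

The bracket shifts the weight of every ghost by $e$. Up to a holomorphic factor, this changes the generating function $B(s)$ of the Tate variables into $B(s)^{s^{-e}}$, which has a branch point. Counting ghosts by Möbius inversion is familiar from [BN].

**Weights.** Take the minimal graded Tate resolution [Av, §7.2]. It has finitely many variables in each degree, $\delta$ is injective on their span, and $\delta\psi_a\in P_+K+(\psi)^2$. Let $w_a$ be the weight of $\psi_a$. Then
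$$w_a\ge|a|+e.$$
For $|a|=1$ this is the hypothesis. For $|a|\ge2$, each monomial of $\delta\psi_a$ has either one variable and a coefficient in $P_+$, or at least two variables. By induction its weight is at least $(|a|-1+e)+1$ or $|a|-1+2e$ respectively.

Give $c^a$ the weight $e-w_a\le-|a|$. The bracket on $X$ then has weight $-e$, and $Q_1$ has weight $e$. In Lemma 5 we can choose every $Q_p$ of weight $e$. Then $d$ preserves weight.

**Local cohomology.** Let $x_1,\dots,x_\nu$ be homogeneous generators of $\mathfrak m=P_+$. Let $Y$ be the total complex of the Čech complex
$$C\to\bigoplus_iC_{x_i}\to\bigoplus_{i<j}C_{x_ix_j}\to\cdots.$$
Taking the Čech differential first gives a spectral sequence from $k[c]\otimes H^\bullet_{\mathfrak m}(A)$ to $H(Y)$.

The graded duals of the modules $H^i_{\mathfrak m}(A)$ are finitely generated. So these modules vanish above some weight $b$, and their parts of weight $-m$ have dimension $O(m^\nu)$. Consequently:

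* the part $H(Y)_{-m}$ of weight $-m$ is finite-dimensional and lies in degrees $\le m+b+\nu$;
* for fixed $j$, we have $\dim H^j(Y)_{-m}=O(m^\nu)$.

We also use the Grothendieck–Serre formula
$$\sum_{i,m}(-1)^i\dim H^i_{\mathfrak m}(A)_{-m}\,s^m=h_A(1/s).\tag{4}$$
It holds because both sides are additive on finitely generated graded modules over the polynomial ring in the $x_i$, and they agree on free modules.

Let $\chi_m$ be the Euler characteristic of $H(Y)_{-m}$. Then
$$\sum_m\chi_ms^m=h_A(1/s)\,\Gamma(s),\qquad\Gamma(s)=\prod_a(1-s^{w_a-e})^{-(-1)^{|a|}}.\tag{5}$$

**The branch point.** Put $\varepsilon(t)=\sum_a(-1)^{|a|}t^{w_a}=O(t^{e+1})$. Since $K$ resolves $A$, we have $B(t)=\prod_a(1-t^{w_a})^{-(-1)^{|a|}}$. So, as formal series,
$$\log B(t)=\sum_{l\ge1}\frac{\varepsilon(t^l)}l,\qquad\log\Gamma(s)=\sum_{l\ge1}\frac{s^{-el}\varepsilon(s^l)}l.$$
With $\mu$ the Möbius function, inversion gives
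$$\varepsilon(t)=\sum_{l\ge1}\frac{\mu(l)}l\log B(t^l).\tag{6}$$
Hence $\varepsilon$ is holomorphic in $|t|<\rho$. For $|s|<\rho$ we therefore have
$$\log\Gamma(s)=s^{-e}\log B(s)+u(s),\qquad u(s)=\sum_{l\ge2}\frac{(s^{-el}-s^{-e})\,\varepsilon(s^l)}l.$$
The function $u$ is holomorphic in the larger disc $|s|<\sqrt\rho$.

Suppose the series (5) converged for $0<|s|<r$, where $\rho<r<\sqrt\rho$. Then $\Gamma$ would be meromorphic in $|s|<r$. Since $e\ne0$, the identity
$$\Gamma'/\Gamma=-e\,s^{-e-1}\log B+s^{-e}B'/B+u'$$
would extend $\log B$ meromorphically to that disc. This is impossible, because its derivative $B'/B$ has a nonzero residue on $|s|=\rho$. Therefore
$$\limsup_m|\chi_m|^{1/m}\ge1/\rho.\tag{7}$$

**Conclusion.** Suppose $\gamma(P_f,I_f)<1/\rho$ for every product $f$ of distinct $x_i$, including $f=1$. The complex $Y$ is a finite iterated extension of shifts of the $C_f$. So there is $\lambda\in(1,1/\rho)$ with $\dim H^j(Y)\le\lambda^j$ for all large $j$. The two properties of $H(Y)_{-m}$ listed above give $|\chi_m|=O(m^\nu)+O(\lambda^m)$. This contradicts (7).

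If $I$ is regular away from the vertex, then $H(C_f)=H(R_f)$ is bounded for every nonempty product $f$. So the required $f$ is $1$. ∎

## 6. Angular momentum: proof of Theorem 4

First let $k=\mathbb R$ and $P=\mathbb R[q,p]$, so that $e=2$. Put $G=SO(n)$ and $\rho=1/(n-1)$. The constraints span the Lie algebra $\mathfrak g$ of $G$. The ring
$$A=\bigoplus_jS^j\mathbb R^2\otimes S^j\mathbb R^n,\qquad h_A(t)=\frac{1+(n-1)t}{(1-t)^{n+1}},$$
is the Segre ring of $\mathbb P^1\times\mathbb P^{n-1}$. It is a Koszul, Cohen–Macaulay domain of dimension $n+1$, smooth away from the vertex.

Take the minimal graded resolution and a charge of weight $2$, as in §5. Let $\Psi_i$ be the span of the variables of degree $-i$. Each of them gives a nonzero element of the same weight in $\operatorname{Tor}^A_{i+1}(k,k)$ [ACI, §3]. Since $A$ is Koszul, $\Psi_i$ has weight $i+1$. The dual ghosts have weight $1-i$.

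The coefficients of $\varepsilon(t)$ are thus $\pm\dim\Psi_i$. Here $B(t)=(1-t)^{n-1}(1+(n-1)t)$, so (6) gives
$$\sum_i\dim\Psi_i\,r^i<\infty\qquad(0<r<\rho).\tag{8}$$

The degree-one ghosts have weight zero, so the Euler characteristics used in §5 vanish. We replace them by equivariant ones.

### Step 1: the action of $G$

For each of the variables $q_i,p_i,\psi_a,c^a$, degree plus weight equals $1$. For $|a|=1$, the element $d\psi_a$ has degree $0$ and weight $2$, so it is quadratic. It equals $\phi_a$ plus a sum of terms $\psi_bc^l$ with constant coefficients. Put
$$\iota_a=\{\psi_a,-\}=\partial/\partial c^a,\qquad\mathcal L_a=[d,\iota_a]=\{d\psi_a,-\}.$$
Then $\mathcal L_a$ acts on $P$ as $\{\phi_a,-\}$, linearly on each $\Psi_i$, and dually on the ghosts. It commutes with $d$ and preserves length, so it commutes with $\delta$.

Since $\delta$ identifies $\Psi_1$ with $\mathfrak g$, we get $[\mathcal L_a,\iota_b]=\sum f^l_{ab}\iota_l$, where the $f^l_{ab}$ are the structure constants of $\mathfrak g$. Taking the commutator with $d$ gives $[\mathcal L_a,\mathcal L_b]=\sum f^l_{ab}\mathcal L_l$. So the Cartan relations hold.

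The map $\delta$ embeds $\Psi_i$ equivariantly in $P[\Psi_{<i}]$. By induction, the action on $\Psi_i$ integrates to $G$. All these representations are real, hence self-dual with real characters.

Put $\mathcal H=H^{n+1}_{\mathfrak m}(A)$, with its natural $G$-action, and $W=k[c]\otimes\mathcal H$. The derivations $d,\iota_a,\mathcal L_a$ act on $C$ and its localizations, hence on $W$.

As $A$ is Cohen–Macaulay, the spectral sequence for $Y$ has a single row. Also $H(C_f)$ is bounded for homogeneous $f\in\mathfrak m$. So there are weight-preserving isomorphisms
$$H^j(W)\cong H^{j+n+1}(Y)\cong H^{j+n+1}(C)\qquad(j\gg0).\tag{9}$$

### Step 2: the upper bound

The weights of $W$ are at most some $b$. By (9), the same holds for $H^j(C)$ when $j$ is large. A ghost monomial of degree $j$ has weight $\ge-j$. Hence, for large $j$,
$$\dim H^j(C)\le\dim A_{\le j+b}\cdot\dim k[c]^j.$$
The first factor grows polynomially. By (8), the series $\sum_j\dim k[c]^jr^j$ converges for $r<\rho$. This proves finite-dimensionality and $\gamma\le n-1$.

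### Step 3: equivariant Euler characteristics

Write $W=\Lambda\mathfrak g^*\otimes Z$, where $Z=k[c^a:|a|\ge2]\otimes\mathcal H$. Let $W_m$ and $Z_m$ be the parts of weight $-m$. They are finite-dimensional.

Let $H_G(W_m)$ be the cohomology of the Cartan double complex [GS]
$$\Big((S\mathfrak g^*\otimes W_m)^G,\ d-\sum u^a\iota_a\Big),$$
where the generators $u^a$ of $S\mathfrak g^*$ have degree $2$. The operator $\sum u^a\,\partial/\partial c^a$ is a Koszul differential, with cohomology $Z_m^G$. The two spectral sequences of the double complex give
$$\chi_m:=\chi(Z^G_m)=\chi(H_G(W_m)),\qquad\dim H^j_G(W_m)\le\dim Z^j_m,\tag{10}$$
$$\dim H^j_G(W_m)\le\sum_i\dim S^i\mathfrak g^*\cdot\dim H^{j-2i}(W_m).\tag{11}$$

### Step 4: the series $\chi(s)=\sum\chi_ms^m$ has radius of convergence at most $\rho$

For $g\in G$ with eigenvalues $z_1,\dots,z_n$, put
$$\Phi(t,g)=1+\sum_i\frac{tz_i}{1-tz_i}.$$
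The character of $A$ is $(1+t\partial_t)\det(1-tg)^{-1}=\Phi(t,g)\det(1-tg)^{-1}$. The character of $P$ is $\det(1-tg)^{-2}$.

For $|z|\le\rho$ we have $\operatorname{Re}\frac z{1-z}\ge-\frac1n$, with equality only at $z=-\rho$. Hence
$$\operatorname{Re}\Phi(t,g)>0\quad\text{for }|t|\le\rho,\ \text{ except that }\Phi(-\rho,1)=0.\tag{12}$$

Define
$$\varepsilon(t,g)=\sum_{i\ge1}(-1)^i\operatorname{tr}(g|\Psi_i)\,t^{i+1},\qquad\tilde\varepsilon(s,g)=s^{-2}\varepsilon(s,g)+\operatorname{tr}(g|\mathfrak g).$$
By (8), these series converge in the open disc of radius $\rho$, uniformly in $g$, and both vanish at $0$. Since $K$ resolves $A$ equivariantly,
$$\sum_{l\ge1}\frac{\varepsilon(t^l,g^l)}l=\log\det(1-tg)+\operatorname{Log}\Phi(t,g),\tag{13}$$
where $\operatorname{Log}$ is the principal branch. The alternating character of $Z$ is
$$\Theta(s,g)\exp\sum_{l\ge1}\frac{\tilde\varepsilon(s^l,g^l)}l,\qquad\Theta(s,g)=\sum_m\operatorname{tr}(g|\mathcal H_{-m})s^m,$$
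and $\Theta$ converges for $0<|s|<1$.

Use (13) to eliminate $\varepsilon(s,g)$ from the term $l=1$. All terms with $l\ge2$ sum to functions holomorphic in $|s|<\sqrt\rho$. Integrating against Haar measure gives
$$\chi(s)=\int_G\beta(s,g)\exp\big(s^{-2}\operatorname{Log}\Phi(s,g)\big)\,dg\qquad(0<|s|<\rho).\tag{14}$$
Here $\beta=\Theta e^v$, where $v$ is jointly continuous, holomorphic in $0<|s|<\sqrt\rho$, and real for real $s$. By (4), $\Theta(-\rho,1)=\pm h_A(1-n)$, which is nonzero because $n\ge3$. So $\beta(-\rho,1)\ne0$.

We have $\partial_s\Phi(-\rho,1)=n/(1+\rho)^2>0$. Using (12), choose an open neighbourhood $O$ of $1\in G$, and then a small disc $\mathbb D$ about $-\rho$, such that:

* $\operatorname{Re}s^{-2}>0$ on $\mathbb D$;
* on $\mathbb D\times O$, we have $\operatorname{Re}\partial_s\Phi>0$, and $\operatorname{Re}\beta$ has a constant nonzero sign;
* on $\mathbb D\times(G\setminus O)$, we have $\operatorname{Re}\Phi>0$.

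Let $\mathbb D^+$ be the open upper half of $\mathbb D$. Since $\Phi$ is real for real $s$, the second condition gives $\operatorname{Im}\Phi>0$ on $\mathbb D^+\times O$. So $\Phi$ avoids $(-\infty,0]$ on $\mathbb D^+\times G$. The integral in (14) is therefore holomorphic on $\mathbb D^+$, with bounded integrand.

Suppose $\chi$ had radius of convergence $>\rho$. Shrink $\mathbb D$ so that $\chi$ converges on it. By analytic continuation, (14) holds on $\mathbb D^+$. Let $s$ tend from above to a real point $x\in\mathbb D$ with $x<-\rho$ and $x^{-2}\notin\mathbb Z$. Dominated convergence gives
$$\operatorname{Im}\chi(x)=\sin(\pi x^{-2})\int_{\{g:\ \Phi(x,g)<0\}}\beta(x,g)\,|\Phi(x,g)|^{x^{-2}}\,dg.$$
The domain of integration is an open subset of $O$ that contains $1$, and $\beta$ has constant sign on it. So $\operatorname{Im}\chi(x)\ne0$. This is absurd, since the $\chi_m$ are integers.

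### Step 5: the lower bound

Suppose $\gamma<1/\rho$. By (9), there is $\lambda\in(1,1/\rho)$ with $\dim H^j(W)\le\lambda^j$ for large $j$. For each of the remaining $j$, the dimension of $H^j(W_m)$ grows at most polynomially in $m$.

Choose $\eta>0$ with $\lambda^{1+\eta}<1/\rho$. By (11), the degrees $j\le(1+\eta)m$ of $H_G(W_m)$ contribute at most $m^{O(1)}\lambda^{(1+\eta)m}$ to $|\chi_m|$.

For the other degrees, fix $y\in(1,1/\rho)$ and choose $r<\rho$ with $y^\eta r>\rho$. Then
$$\sum_{j,m}\dim Z^j_m\,y^{j-m}r^m=\Theta(r/y,1)\prod_{i\ge2}\big(1-(-1)^iyr^{i-1}\big)^{-(-1)^i\dim\Psi_i}.$$
This is finite by (8), since $yr<1$. By (10), the degrees $j>(1+\eta)m$ therefore contribute $O((y^\eta r)^{-m})$.

Together these bounds give $\limsup|\chi_m|^{1/m}<1/\rho$, contradicting Step 4. Hence $\gamma=n-1$.

### Step 6: smooth functions

Let $P^\infty=C^\infty(T^*\mathbb R^n)$. Smooth germs are flat over analytic germs [Ma, Ch. VI], hence over $P$. By partitions of unity, $P^\infty\otimes_P-$ preserves exact sequences of finite free modules, so $P^\infty$ is flat over $P$.

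Thus $P^\infty\otimes_PK$ is a Tate resolution for $IP^\infty$, and $Q$ is a charge for it. By Theorem 1(a) we may compute with this choice. Let $R^\infty\subset C^\infty$ denote the resulting complexes. By flatness, their $E_1$-terms are $P^\infty\otimes_PE_1^{p,q}$.

For $q\ge1$, the module $E_1^{p,q}$ is finitely generated and supported at the origin. It is therefore killed by some $\mathfrak m^l$. Taylor's theorem gives $P^\infty/\mathfrak m^lP^\infty=P/\mathfrak m^l$, so these modules are unchanged by the base change. They form the $E_1$-page of $C/R$. Hence $C/R\to C^\infty/R^\infty$ is a quasi-isomorphism.

Both Rinehart complexes vanish above degree $\binom n2$. So
$$H^j_{\rm BFV}(P,I)\cong H^j_{\rm BFV}(P^\infty,IP^\infty)\qquad\text{for }j>\tbinom n2,$$
which completes the proof. ∎

**Remarks.** (1) The ideal $IP^\infty$ is the full vanishing ideal of the zero angular momentum locus, as in the geometric setting of [St]. By [Ma, Ch. VI], membership in $IP^\infty$ can be tested on Taylor series at each point. Away from the origin, the constraints cut out a submanifold and their differentials span its conormal bundle. At the origin, each homogeneous Taylor component of a function vanishing on the real cone also vanishes on that cone, and so lies in $I$.

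(2) Theorem 3 does not cover non-regular ideals for which $B$ is a product of cyclotomic polynomials. I do not know whether such an ideal, generated in weights $>e$, can have bounded BFV cohomology.
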